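# Pure point spectrum on random blow-ups of fractals without Neumann–Dirichlet eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabot proved that the Laplacian on a random blow-up of a finitely ramified self-similar set almost surely has pure point spectrum if compactly supported eigenfunctions create the whole density of states. We replace this hypothesis by a necessary and sufficient condition. We then show that the new condition can hold when there are no compactly supported eigenfunctions at all: it holds for the interval with three cells, for an explicit set of weights filling two thirds of the parameter simplex. This answers Sabot's question whether the almost sure point spectrum can have a part not induced by Neumann–Dirichlet eigenfunctions. All results cover both the lattice case and the continuous case.

## 1. Setting and results

### 1.1 Setting

We work in the setting of [S1], under its standing hypothesis (H). The basic cell $C_0$ is one of the following:

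- the finite set $F$, with the form $\langle Af,f\rangle$ and the measure $b$ (lattice case);
- the self-similar set, with its Dirichlet form and self-similar measure (continuous case).

The space $C_n$ is obtained by gluing $N$ copies of $C_{n-1}$ at boundary points. Both the form and the measure of the $i$-th copy are multiplied by $\beta_i$. The boundary $\partial C_n$ has $|F|$ points. Write $\mathcal E_n$ for the form and $L_n\ge0$ for the operator with Dirichlet boundary condition. In the continuous case we use the standard facts that the form domain embeds continuously in $C(C_n)$ and that $(L_n+1)^{-1}$ is trace class [K].

The $N^n$ cells of $C_n$ are labelled by words $w=w_1\dots w_n$, where $w_n$ selects the copy of $C_{n-1}$. Copies of $C_j$ inside $C_n$ are called $j$-cells. Let $\chi_w$ be the multiplication operator for which $\langle u,\chi_wu\rangle$ is the contribution of cell $w$ to $\|u\|^2$.

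Let $\mathbb P$ be the uniform product measure on $\Omega=\{1,\dots,N\}^{\mathbb N}$. Given $\omega\in\Omega$, embed $C_{n-1}$ in $C_n$ as the $\omega_n$-th copy, and divide the form and measure of $C_n$ by $\beta_{\omega_1}\cdots\beta_{\omega_n}$. The increasing union is the *blow-up*. Its root cell $C_0$ has label $\omega|n=\omega_1\dots\omega_n$ in $C_n$. We discard the countably many eventually constant $\omega$, so the blow-up has no boundary. Let $L_\omega=-H_{<\infty>}(\omega)\geq 0$ be its Laplacian, with spectral projections $P_\omega$.

A *Neumann–Dirichlet (N-D) eigenfunction* of $C_n$ satisfies both boundary conditions. Extended by zero, these are the compactly supported eigenfunctions of $L_\omega$. Let $\mathcal H_{ND}$ be their closed span. The density of states $\mu$ is the limit of $N^{-n}$ times the eigenvalue counting measure of $L_n$. Counting only N-D eigenvalues gives $\mu^{ND}$.

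The spectral measure of the root is
$$\sigma_\omega(B)=\operatorname{tr}\big(\chi_{\rm root}P_\omega(B)\big).$$
Averaging its components over $\omega$ gives Sabot's decomposition
$$\mu=\mu^{ND}+\tilde\mu^{pp}+\mu^{sc}+\mu^{ac}.$$
Here $\tilde\mu^{pp}$ comes from eigenfunctions orthogonal to $\mathcal H_{ND}$, and its support is denoted $\tilde\Sigma_{pp}$. Measurability in $\omega$ is as in [S1].

### 1.2 Previous results

Sabot [S1] proved that the spectrum is almost surely $\operatorname{supp}\mu$ and that its Lebesgue components are almost surely constant. His result determining the spectral type is:

> If $\mu=\mu^{ND}$, then almost surely the N-D eigenfunctions are complete, so $L_\omega$ has pure point spectrum.

He asked whether $\tilde\mu^{pp},\mu^{sc},\mu^{ac}$ can be computed from the renormalization map of [S2]. He also noted that he knew no example with $\tilde\Sigma_{pp}\neq\emptyset$.

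The pure point results for typical self-similar graphs in [MT, T, GNP, B+] rest on compactly supported eigenfunctions. When these are absent, the closest results I know are the following.

- For the interval with two cells, the spectrum is continuous for every $\omega$ that is not eventually constant. Eigenvalues occur only on half-lines, and they lie outside $\operatorname{supp}\mu$ (Sabot [S3]).
- For three cells with symmetric, non-constant weights, the half-line lattice operator has singular continuous spectrum (Chen and Teplyaev [CT]).

To my knowledge, the question whether $\tilde\Sigma_{pp}$ can be nonempty has remained open.

### 1.3 New results

Disintegrate the joint measure of blow-up and energy in the opposite order:
$$\mathbf M(d\omega,dE):=\mathbb P(d\omega)\,\sigma_\omega(dE)=\mu(dE)\,\pi_E(d\omega).$$
Thus $\pi_E$ is a probability measure on $\Omega$. On a cylinder $[w]$ it is given by
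$$\pi_E[w]=\frac{d\mu_w}{d\mu}(E),\qquad \mu_w:=\mathbb E\big(1_{[w]}\,\sigma_\omega\big).$$

Let $S_n(E)$ be the space of solutions on $C_n$ with no boundary condition. It consists of the $u$ such that $\mathcal E_n(u,g)=E\langle u,g\rangle$ for all $g$ vanishing on $\partial C_n$.

Call $E$ *localized* if for every $\varepsilon>0$ there is an integer $p$ with the following property. For infinitely many $n$, some set of at most $p$ cells of $C_n$ carries at least $(1-\varepsilon)\|u\|^2$ for every $u\in S_n(E)$.

**Theorem 1.** *In the general setting above, $\mu_c:=\mu-\mu^{ND}$ has no atoms, and the following hold.*

*(a) Let $\pi_E^{ac}$ be the part of $\pi_E$ absolutely continuous with respect to $\mathbb P$, and let $\mu_{ac}$ be the absolutely continuous part of $\mu$. Then*
$$\tilde\mu^{pp}(dE)=\Big(\sum_\omega\pi_E\{\omega\}\Big)\mu_c(dE),\qquad \mu^{ac}(dE)=\pi_E^{ac}(\Omega)\,\mu_{ac}(dE).$$

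*(b) The spectrum of $L_\omega$ in a Borel set $B$ is almost surely pure point if and only if $\pi_E$ is purely atomic for $\mu_c$-almost every $E\in B$.*

*(c) The measure $\pi_E$ is purely atomic for $\mu_c$-almost every localized $E$.*

Sabot's theorem is the case $\mu_c=0$. Proposition 4 expresses each $\mu_w$ through the renormalization map, so (a) determines all of Sabot's measures from that map, though not in closed form.

The main result is that the condition in (b) can hold in the opposite extreme, $\mu_c=\mu$. Consider the interval with three consecutive cells and $F=\{0,1\}$.

- In the continuous case the cells have lengths proportional to $1/\beta_i$ and masses $\beta_i$. Then $L_\omega=-\frac{d}{dm}\frac d{dx}$ on $\mathbb R$, where $m$ is the blown-up self-similar measure.
- In the lattice case $L_\omega$ is a nearest-neighbour operator on $\mathbb Z$, and $b$ may be any strictly positive measure on $F$.

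**Theorem 2.** *Suppose that $\beta_1\ne\beta_3$ and that*
$$\nu=\frac{\log\big(\beta_2^2/(\beta_1\beta_3)\big)}{\log(\beta_3/\beta_1)}\quad\text{satisfies}\quad |\nu|>1,\quad \nu\notin\mathbb Z .$$
*Then, in both cases, $L_\omega$ has pure point spectrum for almost every $\omega$, and it has no compactly supported eigenfunction. In particular,*
$$\mu^{ND}=0,\qquad \tilde\mu^{pp}=\mu,\qquad \tilde\Sigma_{pp}=\operatorname{supp}\mu .$$

The condition $|\nu|>1$ says that $\beta_2$ is strictly the largest or strictly the smallest weight. An example is $\beta=(\frac16,\frac12,\frac13)$. No large parameter is needed, and the result covers the whole spectrum. I make no claim about the remaining weights.

The proof shows that almost every renormalization orbit escapes to infinity, passing repeatedly near two indeterminacy directions. This confirms a suggestion in [S3] that non-compactly supported eigenfunctions should be related to orbits approaching indeterminacy points.

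The renormalization map and its coordinates come from [S2, S3]. The link between atoms of the density of states and compactly supported eigenfunctions is known in other settings [KLS]. Completeness by averaging over the phase is used in [S1] and [JK].

## 2. Proof of Theorem 1

For $|w|=n\le m$, put $\chi_w^m=\sum_{|w'|=m-n}\chi_{ww'}$. Write $\chi^m$ when $w$ is empty. Changing $\omega_1,\dots,\omega_m$ only moves the root inside $C_m$ and multiplies the form and the measure by a common constant. Therefore $\operatorname{tr}(\chi_w^mP_\omega(B))$ does not depend on $\omega|m$, and
$$\mathbb E\operatorname{tr}\big(\chi_w^mP_\omega(B)\big)=N^m\mu_w(B).\tag{1}$$
The same identity holds for each spectral component. Since $\chi^m\uparrow1$, a component of $P_\omega(B)$ vanishes almost surely if and only if the corresponding averaged measure vanishes on $B$.

**Lemma 3.** *If $(1+x)f(x)$ extends continuously to $[0,\infty]$, then*
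$$N^{-m}\operatorname{tr}\big(\chi_w^mf(L_m)\big)\longrightarrow\int f\,d\mu_w .$$
*In particular, $\mathbb E\sigma_\omega=\mu$.*

*Proof.* Let $G=(L_\omega+1)^{-1}$. Let $G_m$ be the corresponding operator for the form restricted to functions vanishing on $\partial C_m$. This restriction has codimension $|F|$, so $0\le G_m\le G\le1$ and $\operatorname{rank}(G-G_m)\le|F|$. Hence $G^j-G_m^j$ has trace norm at most $j|F|$.

The operator $G_m$ is the direct sum of $(L_m+1)^{-1}$ and an exterior part annihilated by $\chi_w^m$. By (1), the claim holds for $f=(1+x)^{-j}$ with $j\ge1$. The Weierstrass approximation theorem gives the general case. ∎

The projections onto the N-D eigenfunctions of $C_n$ increase to the projection onto $\mathcal H_{ND}$. Averaging over the root shows that the $\mathcal H_{ND}$-part of $\sigma_\omega$ has mean $\mu^{ND}$. So the complementary part $\tilde\sigma_\omega$ has mean $\mu_c$.

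**Step 1: eigenvalues give atoms of $\pi_E$.** Fix $E$. Let $\Pi_n$ project onto the orthogonal complement of the N-D eigenfunctions in $S_n(E)$. A solution with zero boundary values and zero boundary fluxes is N-D. Hence $\operatorname{rank}\Pi_n\le2|F|$.

Let $\tilde P$ project onto $\ker(L_\omega-E)\cap\mathcal H_{ND}^\perp$, and let $\mathsf r$ denote restriction to $C_n$. Then $\mathsf r\tilde P\mathsf r^*$ is a positive contraction with range in $\operatorname{ran}\Pi_n$, so it is at most $\Pi_n$. Thus
$$\tilde\sigma_\omega\{E\}\le\operatorname{tr}(\chi_{\omega|n}\Pi_n).$$
Finitely many distinct $\omega$ have distinct prefixes when $n$ is large. It follows that
$$\sum_\omega\tilde\sigma_\omega\{E\}\le2|F|.\tag{2}$$

Countable subsets of $\Omega$ are $\mathbb P$-null, so $\mu_c\{E\}=0$. Consequently $\mu_c$ is the restriction of $\mu$ to the complement of the countable set $\mathcal N$ of N-D eigenvalues.

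For $E\notin\mathcal N$, (2) shows that $\sigma_\omega\{E\}>0$ for only countably many $\omega$. Therefore, $\mathbf M$-almost everywhere on $\{E\notin\mathcal N\}$, the inequality $\sigma_\omega\{E\}>0$ implies $\pi_E\{\omega\}>0$.

**Step 2: atoms of $\pi_E$ give eigenvalues.** Fix an integer $c\geq 1$ and put
$$B_w=\{E\le c:\pi_E[w]\ge1/c\},\qquad A_\omega=\bigcap_nB_{\omega|n}=\{E\le c:\pi_E\{\omega\}\ge1/c\}.$$
Each $E$ lies in at most $c$ of the sets $B_w$ with $|w|=n$. By (1),
$$\mathbb E\operatorname{tr}\big(\chi^nP_\omega(B_{\omega|n})\big)=\sum_{|w|=n}\mu(B_w)\le c\,\mu([0,c]).$$
By Fatou's lemma and $\chi^n\uparrow1$, the projection $P_\omega(A_\omega)$ almost surely has finite rank. So $\sigma_\omega$ is purely atomic on $A_\omega$. Letting $c\to\infty$, we find that $\pi_E\{\omega\}>0$ implies $\sigma_\omega\{E\}>0$, $\mathbf M$-almost everywhere.

Steps 1 and 2 give the first formula in (a). Part (b) follows from it, because $\mu^{sc}+\mu^{ac}=\mu_c-\tilde\mu^{pp}$.

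For the second formula, consider the part of $\mathbf M$ absolutely continuous with respect to $\mathbb P\otimes\mathrm{Leb}$. Computed in the two orders of disintegration, it equals both $\mathbb P(d\omega)\sigma_\omega^{ac}(dE)$ and $\mu_{ac}(dE)\pi_E^{ac}(d\omega)$. Integrate out $\omega$.

**Step 3: proof of (c).** For a set $W$ of words of length $n$, let
$$g_W(E)=\min\Big\{\sum_{w\in W}\langle u,\chi_wu\rangle:\ u\in S_n(E),\ \|u\|=1\Big\}.$$
Off the discrete set $\operatorname{spec}L_n$, solutions depend continuously on $E$ and on their boundary values. So $g_W$ is continuous there.

A normalized eigenfunction $\varphi$ of $L_m$ with eigenvalue $E$ restricts to an element of $S_n(E)$ on every $n$-cell. Hence $\sum_{w\in W}\langle\varphi,\chi_w^m\varphi\rangle\ge g_W(E)$. Lemma 3 gives $\sum_{w\in W}\mu_w\ge g_W\mu$ off $\operatorname{spec}L_n$. Thus, for $\mu_c$-almost every $E$,
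$$\sum_{w\in W}\pi_E[w]\ge g_W(E)\quad\text{for all $n$ and $W$}.$$

The non-atomic part of $\pi_E$ gives uniformly small mass to cylinders of length $n$ as $n\to\infty$. If $E$ is localized, the atomic part therefore has mass at least $1-\varepsilon$ for every $\varepsilon>0$. This proves Theorem 1. ∎

### The measures $\mu_w$ and the renormalization map

For $E\notin\operatorname{spec}L_n$, parametrize $S_n(E)$ by boundary values. Let $Q_n(E)$ be the matrix of $\mathcal E_n-E\|\cdot\|^2$ on $S_n(E)$. For $|w|=n$, let $\Gamma_w(E)$ be the matrix of $\langle u,\chi_wu\rangle$.

Given a symmetric $F\times F$ matrix $Q$, place $\beta_iQ$ on the $i$-th copy of $F$ in the level-one gluing and add these forms. Let $J(Q)$ be the block indexed by non-boundary vertices, and let $TQ$ be its Schur complement. Then $Q_{n+1}=TQ_n$.

**Proposition 4.** *For $E<0$ and $|w|=n$,*
$$\int\frac{\mu_w(dx)}{x-E}=\frac{\operatorname{tr}\chi_w(L_n-E)^{-1}}{N^n}+\sum_{j\ge0}\frac1{N^{n+j+1}}\,\frac d{ds}\Big|_{s=0}\log\det J\big(T^j(Q_n+s\Gamma_w)\big).$$

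*Proof.* Let $m\ge n$. Let $\mathsf H$ extend values at the non-boundary vertices of the level-one gluing of $C_{m+1}$ to solutions on each $m$-cell, with zero values on $\partial C_{m+1}$. Then
$$(L_{m+1}-E)^{-1}=(L_m-E)^{-1}\oplus\dots\oplus(L_m-E)^{-1}+\mathsf H\,J(Q_m)^{-1}\mathsf H^*.$$
Add the potential $s\chi_w^{m+1}$. Solutions minimize the form for given boundary values, so first variation gives
$$\mathsf H^*\chi_w^{m+1}\mathsf H=\partial_sJ\big(T^{m-n}(Q_n+s\Gamma_w)\big)\big|_{s=0}.$$
Multiply the first identity by $N^{-m-1}\chi_w^{m+1}$, take traces, sum over $m$, and apply Lemma 3. ∎

## 3. Renormalization for three cells

We now prove Theorem 2. A solution with zero value and zero flux at an endpoint vanishes, by uniqueness for the initial value problem. So there are no compactly supported eigenfunctions, and $\mu=\mu_c$ has no atoms. By Theorem 1, it suffices to show that $\mu$-almost every $E$ is localized.

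After reflecting the interval and rescaling the weights, we may assume
$$(\beta_1,\beta_2,\beta_3)=(\lambda,\rho,\lambda^{-1}),\qquad 0<\lambda<1.$$
Put $r=\max(\rho,1/\rho)$ and $\kappa=r+1/r$. The hypotheses become
$$r\lambda>1,\qquad r\lambda^j\ne1\quad\text{for all integers }j\ge1.\tag{3}$$

For $z=(a,d)\in\mathbb R^2$, define
$$v=1-ad,\qquad \tau=a^2/\lambda+\lambda d^2-\kappa v,\qquad \ell_s=sa+\lambda d,$$
$$R(z)=\big(\lambda\tau a-\lambda^2d,\ \lambda^{-1}\tau d-\lambda^{-2}a\big).$$
The map $R$ is odd. With primes denoting values at $R(z)$, expansion gives
$$a'=a^3-v(\lambda\kappa a+\lambda^2d),\qquad d'=d^3-v(\lambda^{-1}\kappa d+\lambda^{-2}a),\tag{4}$$
$$v'=(\tau+r)(\tau+1/r)\,v,\qquad \ell_r\ell_{1/r}=\lambda(\tau+\kappa),\tag{5}$$
$$\lambda\ell_r'=\tau\,\ell_{\lambda^2r}-\lambda^2r\,\ell_{1/(\lambda^2r)}.\tag{6}$$
In terms of the *slope* $t=-\lambda d/a$, wherever it is defined,
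$$a'=\lambda(\tau+t)a,\qquad d'=-\lambda^{-2}(\tau t+1)a,\qquad(\tau+t)(t-\lambda^2t')=t^2-1.\tag{7}$$

Suppose that $E$ is not an eigenvalue of any $L_n$. The off-diagonal entry of $Q_n(E)$ is nonzero, again by uniqueness. Write
$$Q_n(E)=q_n\begin{pmatrix}a_n&-\eta_n\\-\eta_n&d_n\end{pmatrix},\qquad q_n>0,\quad\eta_n=\pm1,\quad z_n=(a_n,d_n).$$
A subscript $n$ on $v,\tau,t$ means evaluation at $z_n$. Put
$$X_n=\ell_\rho(z_n),\qquad Y_n=\tfrac\rho\lambda\,\ell_{1/\rho}(z_n),\qquad\Delta_n=X_nY_n-\rho^2=\rho\tau_n+1 .$$

Consider a function on $C_{n+1}$ that is a solution on each of the three $n$-cells, with values $u_0,\dots,u_3$ at their endpoints. On it, $\mathcal E_{n+1}-E\|\cdot\|^2$ equals $q_n$ times
$$\lambda a_nu_0^2+X_nu_1^2+Y_nu_2^2+\lambda^{-1}d_nu_3^2-2\eta_n(\lambda u_0u_1+\rho u_1u_2+\lambda^{-1}u_2u_3).$$
The function belongs to $S_{n+1}(E)$ exactly when
$$X_nu_1=\eta_n(\lambda u_0+\rho u_2),\qquad Y_nu_2=\eta_n(\rho u_1+\lambda^{-1}u_3).\tag{8}$$
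We have $\Delta_n\ne0$ because $E\notin\operatorname{spec}L_{n+1}$. Eliminating $u_1,u_2$ leaves diagonal entries $\lambda a_n-\lambda^2Y_n/\Delta_n$ and $d_n/\lambda-X_n/(\lambda^2\Delta_n)$, and off-diagonal entry $-\eta_n\rho/\Delta_n$. Therefore
$$z_{n+1}=\operatorname{sgn}(\Delta_n)\,R(z_n).\tag{9}$$

### Digits

Let $D_n(E)$ count the eigenvalues of $L_n$ below $E$. Let $\xi_n\in\{0,1,2\}$ count the negative eigenvalues of $\left(\begin{smallmatrix}X_n&\rho\\ \rho&Y_n\end{smallmatrix}\right)$.

Functions vanishing at all four endpoints are orthogonal to piecewise solutions for the form $\mathcal E_{n+1}-E\|\cdot\|^2$. Counting negative directions gives $D_{n+1}=3D_n+\xi_n$. Hence
$$k(E):=\mu([0,E])=D_0+\sum_{n\ge0}\xi_n3^{-n-1}.$$
Since $\mu$ has no atoms, $k$ sends $\mu$ to Lebesgue measure on an interval.

Call $E$ *typical* if it lies in $\operatorname{supp}\mu$, is not an eigenvalue of any $L_n$, and $k(E)$ is normal in base 3. By Borel's normal number theorem, $\mu$-almost every $E$ is typical.

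For typical $E$ we have $v_n>0$ for all $n$. Indeed, $v_n\le0$ would give $\tau_n>0$, then $\Delta_n>0$ and $v_{n+1}\le0$. The digit 1 would never occur again.

By (5), the numbers $\tau_n+r$, $\tau_n+1/r$ and $\Delta_n$ therefore have the same sign. Define the closed set
$$\mathcal P=\{z:\ \ell_r\ge0,\ \ell_{1/r}\ge0,\ \tau\ge-1/r,\ v\ge0\}.$$
For typical $E$ we obtain
$$\xi_n=1\iff\Delta_n<0,\qquad\xi_n=0\Rightarrow z_n\in\mathcal P,\qquad\xi_n=2\Rightarrow-z_n\in\mathcal P.\tag{10}$$

## 4. Almost every orbit escapes

This section uses only the condition $r\lambda>1$ from (3).

**Lemma 5.** *There are $Z_0,c>0$ and $\Lambda>1$ such that $|z|\ge Z_0$ implies $|R^nz|\ge c\Lambda^n|z|$ for all $n$.*

*Proof.* Fix $M$, to be chosen below. Call $z$ *slow* if $|\tau|\le M$, and *fast* otherwise. At a fast point, $|Rz|\ge(\lambda M-\lambda^{-2})|z|$.

At a slow point, $\ell_r\ell_{1/r}$ is bounded by (5). So for any small $\delta>0$ there is $Z_1=Z_1(M,\delta)$ such that slow points with $|z|\ge Z_1$ have slope within $\delta$ of $r$ or $1/r$. At such points $|a|\asymp|z|$. Also $t(\tau+t)-(\tau t+1)=t^2-1$ is bounded away from zero, so (7) gives $|Rz|\ge c_1|z|$. These constants do not depend on $M$.

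If both $z$ and $Rz$ are such points, (7) gives
$$|a'/a|=g(t,t'):=\frac{\lambda|t^2-1|}{|t-\lambda^2t'|}.$$
Put $\zeta=(\lambda^{-1}-\lambda)/(r-r^{-1})$, so that $0<\zeta<1$. Then
$$g(r,r)=g(r^{-1},r^{-1})=\zeta^{-1}>1,\qquad g(r,r^{-1})\,g(r^{-1},r)=(1-\zeta^2)^{-1}>1 .$$
Thus every cycle on the two slopes has product greater than 1. Fix $\delta$ small. There are then $c\in(0,1]$ and $\Lambda>1$, independent of $M$, such that $j$ consecutive steps from slow points of norm at least $Z_1$ multiply the norm by at least $c\Lambda^j$.

Choose $M$ with $\lambda M-\lambda^{-2}\ge\Lambda/c$. In a finite orbit segment, every maximal slow run except possibly the last is followed by a fast step. So $|R^nz|\ge c\Lambda^n|z|$ as long as the preceding points have norm at least $Z_1$. By induction this holds for all $n$ when $|z|\ge Z_0:=Z_1/c$. ∎

It follows that the set $K$ of points with bounded forward orbit is compact. Every other orbit grows at least exponentially.

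**Lemma 6.** *The only bounded forward orbit contained in $\mathcal P$ is the fixed point $(1,1)$.*

*Proof.* Both $\lambda^2r$ and $1/(\lambda^2r)$ lie strictly between $1/r$ and $r$. So the two linear forms on the right of (6) are strict convex combinations of $\ell_r$ and $\ell_{1/r}$. They are positive and comparable on $\mathcal P$, which does not contain $0$.

The condition $\ell_r'\ge0$ therefore forces $\tau\ge c>0$ along the orbit. By (5), $v'\ge(1+\kappa c)v$, so boundedness forces $v=0$. By (4), the map then acts by $(a,d)\mapsto(a^3,d^3)$ with $ad=1$. Boundedness and $\ell_r\ge0$ give $a=d=1$. ∎

**Lemma 7.** *There is no sequence $p_1,p_2,\dots$ in $K\cap\mathcal P\cap\{a+d\le2\}$ with $Rp_1=(-1,-1)$ and $Rp_{i+1}=p_i$ for all $i\geq 1$.*

*Proof.* Suppose there is one. Each of its limit points has its whole forward orbit in $K\cap\mathcal P$. By Lemma 6, $p_i\to(1,1)$.

If $v(p_1)=0$, then (4) gives $p_1=(-1,-1)\notin\mathcal P$. So $v(p_1)>0$. By (5), $\tau(p_1)=-1/r$ and $v(p_i)>0$ for all $i$. With this value of $\tau$, the equation $Rp_1=(-1,-1)$ is linear, and its solution is
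$$p_1=(1-r^{-2})^{-1}\Big(\lambda^2-\frac1{r\lambda},\ \frac1{\lambda^2}-\frac\lambda r\Big).$$
In particular, $d>\max(a,0)$ at $p_1$.

This inequality propagates backwards. Suppose that $z\in\mathcal P$ and $d'>\max(a',0)$. The identity
$$\lambda^2d'=\lambda(\tau+1/r)\,d-\ell_r/r$$
forces $d>0$. If $a\ge d$, then (4) gives
$$\frac{a'}a=a^2-v\Big(\lambda\kappa+\lambda^2\frac da\Big)\ \ge\ d^2-v\Big(\frac\kappa\lambda+\frac a{\lambda^2d}\Big)=\frac{d'}d>0 .$$
This would imply $a'\ge d'$, a contradiction. Hence $h:=d-a$ is positive at every $p_i$.

Again by (4),
$$h'=(a^2+ad+d^2)\,h-v\big[(\kappa/\lambda-\lambda^2)d+(\lambda^{-2}-\lambda\kappa)a\big].$$
The bracket is positive at $(1,1)$. Thus $h(p_{i-1})\le(3+o(1))\,h(p_i)$. On the other hand, (5) gives $v(p_{i-1})=(\gamma+o(1))\,v(p_i)$, where
$$\gamma=(\lambda+\lambda^{-1})^2+\kappa(\lambda+\lambda^{-1})+1>9 .$$
Consequently $h(p_i)^2/v(p_i)\to\infty$. For large $i$ we get $(a+d)^2=4+h^2-4v>4$ at $p_i$. Since $a+d\to2$, this contradicts $a+d\le2$. ∎

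**Proposition 8.** *For $\mu$-almost every $E$, there is $c(E)>0$ such that $|z_n(E)|\ge c(E)\Lambda^n$ for all large $n$.*

*Proof.* Let $\mathcal K$ be the set of typical $E$ with $z_0(E)\in K$. By (9) and Lemma 5, it suffices to prove $\mu(\mathcal K)=0$.

Suppose not. Then $k(\mathcal K)$ has positive Lebesgue measure. By the density theorem, there are triadic intervals $I_j$ of length $3^{-n_j}$ in which its relative measure tends to 1.

Fix $m\ge1$. We can choose $E_j<E_j^*$ in $\mathcal K\cap k^{-1}(I_j)$ whose digit sequences $(\xi_{n_j+i})_{i\ge0}$ converge, respectively, to
$$000\dots\qquad\text{and}\qquad\underbrace{0\dots0}_{m}\,222\dots$$
After passing to a subsequence, $z_{n_j+i}(E_j)\to y_i$ and $z_{n_j+i}(E_j^*)\to y_i^*$ for every $i$. By (9) and (10), both limit sequences are $R$-orbits in $K$. By (10) and Lemma 6,
$$y_i=(1,1)\ \text{ for all }i,\qquad y_m^*=(-1,-1),\qquad y_i^*\in\mathcal P\ \text{ for }i<m.$$

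Fix $i<m$, and let $n=n_j+i$ with $j$ large. Since $D_n(E_j)=D_n(E_j^*)$, the operator $L_n$ has no eigenvalue in $[E_j,E_j^*]$. On this interval $\eta_n$ is constant. Also $Q_n$ is decreasing there, because $-dQ_n/dE$ is the Gram matrix of the solutions with unit boundary values.

Write $z_n(E_j)=(a,d)$ and $z_n(E_j^*)=(a^*,d^*)$. On the vector $(d,\eta_n)$, the form $Q_n(E_j)$ has the negative value $-q_n\,d\,v_n$. So $Q_n(E_j^*)$ is negative on this vector too, which means
$$a^*d^2-2d+d^*<0 .$$
As $j\to\infty$ we have $d\to1$. Hence $y_i^*\in\{a+d\le2\}$.

Thus $p_i=y_{m-i}^*$, for $1\le i\le m$, is a chain of length $m$ of the kind considered in Lemma 7. Since $m$ is arbitrary and $K$ is compact, a diagonal argument produces an infinite chain. This contradicts Lemma 7. ∎

## 5. Escape implies localization

Fix a typical $E$ satisfying Proposition 8. We show that it is localized. Throughout this section, $n$ is large.

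### Step 1: the possible slopes

Let
$$\mathcal T=\{r\lambda^{2j},\ r^{-1}\lambda^{2j}:\ j\ge0\}.$$
For adjacent $n$-cells in $C_m$, the ratio of the right weight to the left weight has the form $(\beta_{i+1}/\beta_i)(\beta_1/\beta_3)^j$. This equals $s/\lambda$ for some $s\in\mathcal T$. The values of a solution at consecutive endpoints of $n$-cells therefore satisfy
$$\ell_s(z_n)\,u_l=\eta_n(s\,u_{l+1}+\lambda\,u_{l-1}).$$

Suppose that $|\ell_s(z_n)|>2(s+\lambda)$ for all $s\in\mathcal T$. Then $|\ell_s(z_n(E'))|>s+\lambda$ for all $s\in\mathcal T$ and all $E'$ near $E$. Considering an index where $|u_l|$ is maximal, we see that no $L_m$ with $m\ge n$ has an eigenvalue in this neighbourhood. This contradicts $E\in\operatorname{supp}\mu$.

So there is $s_n\in\mathcal T$ with $\ell_{s_n}(z_n)=O(1)$. It follows that
$$|a_n|\asymp|z_n|,\qquad t_n=s_n+O(|z_n|^{-1}).$$

Call $n$ a *pole* if $s_n\in\{r,1/r\}$, and *regular* otherwise. Both pole values are isolated in $\overline{\mathcal T}$.

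At a regular time,
$$|X_n|\asymp|Y_n|\asymp|z_n|,\qquad|\Delta_n|\asymp|\tau_n|\asymp|z_n|^2 .$$
By (7), $t_{n+1}=\lambda^{-2}t_n+o(1)$.

At a pole we use the second condition in (3), which ensures that $r^{\pm1}\notin\lambda^2\overline{\mathcal T}$. So $t_n-\lambda^2t_{n+1}$ is bounded away from zero. By (7),
$$|\tau_n+t_n|\asymp1,\qquad\Delta_n=O(1).$$
There are two kinds of pole:

- an *$X$-pole* has $s_n=\rho$, so $X_n=O(1)$ and $|Y_n|\asymp|z_n|$;
- a *$Y$-pole* has $s_n=1/\rho$, so $Y_n=O(1)$ and $|X_n|\asymp|z_n|$.

### Step 2: occurrence of poles

We claim that gaps between poles are $o(n)$, and that both kinds of pole occur infinitely often.

If $\xi_n=1$, then $\tau_n<0$. By (5), $a_n^2(r-t_n)(r^{-1}-t_n)<\lambda\kappa$, so $t_n\ge r^{-1}-o(1)$. Regular steps multiply the slope by $\lambda^{-2}$ up to an error $o(1)$, and slopes never exceed $r+o(1)$. So there is a constant $j_0$ such that $\xi_n=1$ forces a pole in $[n,n+j_0]$. The digit 1 has frequency $1/3$, so the gaps between poles are $o(n)$.

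Next, $\tau_n+t_n$ has the sign of $\Delta_n$. At a regular time this holds because $|\tau_n|$ is large. At a pole, $\tau_n+t_n$ is bounded away from zero and within $o(1)$ of $\tau_n+s_n$, which has the sign of $\Delta_n$. By (7) and (9), the sign of $a_n$ is therefore eventually constant.

If that sign is positive, consider the infinitely many $n$ with $\xi_n=2$. If it is negative, consider those with $\xi_n=0$. In either case, (10) and $\ell_r(z_n)=a_n(r-t_n)$ give $t_n\ge r$. So $s_n=r$ infinitely often.

Finally, $s_n=r$ implies $\tau_n+t_n>0$ by (7), and hence $\xi_n\ne1$. Thus every late block of $j_0+1$ consecutive digits 1 contains a pole with $s_n=1/r$. By normality there are infinitely many such blocks. This proves the claim.

### Step 3: one solution dominates and concentrates

Regard a function on $C_n$ as the list of its restrictions to cells, with no matching condition imposed. A function $u$ on $C_{n+1}$ is then identified isometrically with the triple $(\sqrt{\beta_i}\,u^{(i)})_{i=1}^3$, where $u^{(i)}$ is its restriction to the $i$-th $n$-cell. Error terms below are in $L^2$ norm.

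Let $\phi_n,\psi_n\in S_n(E)$ have boundary values $(1,0)$ and $(0,1)$. The solution on $C_{n+1}$ with values $u_0,\dots,u_3$ is
$$\big(\sqrt{\beta_i}\,(u_{i-1}\phi_n+u_i\psi_n)\big)_{i=1}^3.\tag{11}$$
By (8), these four values are
$$\Big(1,\frac{\eta_n\lambda Y_n}{\Delta_n},\frac{\lambda\rho}{\Delta_n},0\Big)\ \text{ for }\phi_{n+1},\qquad\Big(0,\frac\rho{\lambda\Delta_n},\frac{\eta_nX_n}{\lambda\Delta_n},1\Big)\ \text{ for }\psi_{n+1}.$$

Put
$$m_n=\max(\|\phi_n\|,\|\psi_n\|),\qquad\theta_n=\frac{\min(\|\phi_n\|,\|\psi_n\|)}{m_n}.$$
Write $\approx$ for equality up to $O(m_n/|z_n|)$. Step 1 gives three cases.

*Regular time:*
$$\phi_{n+1}\approx(\sqrt{\beta_1}\,\phi_n,0,0),\qquad\psi_{n+1}\approx(0,0,\sqrt{\beta_3}\,\psi_n).$$

*$X$-pole,* with $c_n=\eta_n\Delta_n/(\lambda Y_n)$:
$$c_n\phi_{n+1}\approx(\sqrt{\beta_1}\,\psi_n,\sqrt{\beta_2}\,\phi_n,0),\qquad c_n\psi_{n+1}\approx0 .$$

*$Y$-pole,* with $c_n=\eta_n\lambda\Delta_n/X_n$:
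$$c_n\psi_{n+1}\approx(0,\sqrt{\beta_2}\,\psi_n,\sqrt{\beta_3}\,\phi_n),\qquad c_n\phi_{n+1}\approx0 .$$

Hence $\theta_{n+1}\le C/|z_n|$ at a pole, and $\theta_{n+1}\le C(\theta_n+1/|z_n|)$ at a regular time. The last pole before $n$ occurs at time $n-o(n)$. Therefore
$$\theta_n\le e^{o(n)}\Lambda^{-n}.$$

Call the one of $\phi_n,\psi_n$ with the larger norm *dominant*, and let $f_n$ be its normalization. The three cases show that $\phi$ is dominant after an $X$-pole and $\psi$ is dominant after a $Y$-pole. Since $\theta_n\to0$, a regular step does not change which one is dominant.

In every case, $f_{n+1}$ equals $\pm f_n$ placed in one of the three components, up to an error $O(\theta_n+|z_n|^{-1})$. These errors are summable. We obtain:

> $(*)$ For every $\varepsilon>0$ there is $n_0$ such that each $f_n$ with $n\ge n_0$ has norm at most $\varepsilon$ outside a single $n_0$-cell.

### Step 4: all solutions concentrate along a subsequence

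By Step 2, there are infinitely many $X$-poles $n$ whose preceding pole is a $Y$-pole. At such a time $\psi_n$ is dominant.

Take any $u\in S_{n+1}(E)$. Since $X_n=O(1)$, the first equation in (8) gives $|u_0|\le C(|u_1|+|u_2|)$. So (11) becomes
$$u=m_n\big(\sqrt{\beta_i}\,u_if_n\big)_{i=1}^3+O\Big(\theta_nm_n\max_{1\le i\le3}|u_i|\Big).$$
The error is $O(\theta_n)\|u\|$, uniformly in $u$.

By $(*)$, there are three $n_0$-cells, independent of $u$, outside which $u$ has norm at most $(\varepsilon+o(1))\|u\|$. They contain $3^{n_0+1}$ cells, a number independent of $n$. Thus $E$ is localized.

We have shown that $\mu$-almost every $E$ is localized. Parts (b) and (c) of Theorem 1 now give Theorem 2. ∎
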